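# Sharp error law for the motional rotating wave approximation of harmonically trapped particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the error of the motional rotating wave approximation (MRWA) for a laser-driven two-level particle in state-dependent harmonic traps. One formula covers the single- and double-phonon resonances and holds from a Rabi period to arbitrarily long times. For an ion with Lamb-Dicke parameter $\eta$ and at most $N$ quanta, the error up to time $T$ is of order $\min\{1,\eta\sqrt N+\nu T\eta^3N^{3/2}\}$. Its growing term is smaller by a factor $\eta\sqrt N$ than in the known bound, and it cannot be lowered further. The double-phonon MRWA, previously thought to be independent of $\eta$, is shown to need a Lamb-Dicke condition as well. For large coherent states deep in the Lamb-Dicke regime, MRWA overestimates the nutation of the phonon number by a factor of two and its time-averaged change by a factor of four. Super-revivals persist in the exact dynamics, at a shifted time.

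## I. INTRODUCTION

A trapped two-level particle in a plane-wave laser field can be mapped exactly onto a quantum Rabi model. Dropping the counter-rotating terms, which is the MRWA, leaves a Jaynes-Cummings model (JCM). Moya-Cessa *et al.* [1] used this route to predict super-revivals of the phonon number of an ion.

Müstecaplıoğlu and You [2] extended the mapping to state-dependent traps. They found a second, double-phonon resonance and argued that MRWA holds there for any $\eta$. At the single-phonon resonance their numerical results showed large errors. The errors depend on the phase of the initial coherent state, MRWA nutates more strongly than the exact solution, and the super-revivals were missing at $\eta=0.5$. They concluded that the usual condition on $\eta$ is too weak, but did not find the correct one.

Analytical work has since addressed the Rabi model. Aniello *et al.* [3] showed that the approximation misses a first-order change of the eigenprojections. Burgarth *et al.* [4] proved an error bound of order $g\sqrt N+g^2Nt$, where $g$ is the coupling in units of the oscillator frequency. Their lower bound covers only half an oscillator period. Coleman and Twyeffort [5] found numerically that the upper bound is far from tight, and pointed out that it counts an unobservable global phase. The method of Ref. [4] has been extended to higher-order effective Hamiltonians [6] and to structured fields [7]. Block-diagonal approximations that hold for all times are known for gapped Hamiltonians [8–10], and we use that idea below. To our knowledge, matching upper and lower bounds at long times have not been obtained, either for the resonant Rabi model or for state-dependent traps.

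In this article we derive such bounds and use them to explain the observations of Ref. [2]. Section II recalls the model and its transformation. Section III defines the two MRWA models and their error. Section IV develops the method. Section V proves and discusses four results, of which the error law, Eq. (18), is the main one. Section VI concludes.

## II. THE MODEL SYSTEM AND ITS UNITARY TRANSFORMATION

The internal states $|g\rangle$ and $|e\rangle$ see traps of frequencies $\nu_g$ and $\nu_e$. We set $\hbar=1$ and measure frequencies in units of $\nu=[(\nu_e^2+\nu_g^2)/2]^{1/2}$. Let $a$ annihilate a phonon of frequency $\nu$, let $q=a+a^\dagger$, and let $\eta$ be the Lamb-Dicke parameter of this oscillator. At zero laser detuning the rotating-frame Hamiltonian is, up to a constant,

$$H_{\rm lab}=a^\dagger a+\kappa q^2(\sigma_{ee}-\sigma_{gg})+\frac\Omega2\left(e^{i\eta q}\sigma_{eg}+{\rm H.c.}\right),\qquad \kappa=\frac{\nu_e^2-\nu_g^2}{8\nu^2}.\tag{1}$$

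Here $|\kappa|<1/4$, and an ion has $\kappa=0$. As a bounded perturbation of two oscillators, $H_{\rm lab}$ is self-adjoint on the domain of $a^\dagger a$.

Following Refs. [1,2], we apply $U=\exp[-i\eta q(\sigma_{ee}-\sigma_{gg})/2]$. It removes the exponential from Eq. (1) and shifts $i(a^\dagger-a)$ by $\eta(\sigma_{ee}-\sigma_{gg})$. From now on Pauli matrices refer to $|\uparrow\rangle,|\downarrow\rangle=(|e\rangle\pm|g\rangle)/\sqrt2$, with projectors $P_\uparrow,P_\downarrow$. Put $b=-ia$ and $g=\eta/2$. At the resonances $\Omega=m$, with $m=1$ or $2$, the transformed Hamiltonian is, up to a constant,

$$H=K+V,\qquad K=b^\dagger b+mP_\uparrow,\qquad V=\sigma_x\left[g(b+b^\dagger)+\kappa(2b^\dagger b+1-b^2-b^{\dagger2})\right].\tag{2}$$

## III. MOTIONAL ROTATING WAVE APPROXIMATION

Let $P_n$ project onto $K=n$. For $n\ge m$ its range is spanned by $|\uparrow,n-m\rangle$ and $|\downarrow,n\rangle$, and we write $\tau_x,\tau_z$ for the Pauli matrices on this doublet. For $n<m$ it is spanned by $|\downarrow,n\rangle$. The single- and double-phonon models of Ref. [2] are

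$$H_R=K+\sum_nP_nVP_n,\qquad P_nVP_n=r_n\tau_x,\qquad r_n=\begin{cases}g\sqrt n,&m=1,\\ |\kappa|\sqrt{n(n-1)},&m=2,\end{cases}\tag{3}$$

where the sign of one basis vector is chosen to make $r_n\ge0$.

With $Q_N=\sum_{n\le N}P_n$, we define the error up to time $T$ as

$$\mathcal E_N(T)=\sup_{0\le t\le T}\ \inf_{\chi\in\mathbb R}\left\|\left(e^{-itH}-e^{i\chi}e^{-itH_R}\right)Q_N\right\|.\tag{4}$$

A global phase is therefore not counted as an error. Transforming back with $U^\dagger$ leaves the norm unchanged.

The size of $V$ on level $n$ is measured by

$$x_n=g\sqrt{n+1}+|\kappa|(n+1)\ \ge r_n,\tag{5}$$

and $x_K$ denotes the same function of the operator $K$. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. We write $f\asymp f'$ when $cf'\le f\le Cf'$.

## IV. ANALYTICAL METHOD

### A. Exact block form

We use analytic perturbation theory [11], keeping track of the dependence on $n$. Since $b^\dagger b\le K$, we have $\|V\phi\|\le C\|x_K\phi\|$. For $|z-n|=1/2$ and every integer $j\ge0$,

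$$|z-j|\ge\tfrac14(1+|j-n|),\qquad x_j\le(1+|j-n|)\,x_n .$$

Hence $\|V(z-K)^{-1}\|\le Cx_n$ on this circle.

Replace $V$ by $\lambda V$, with $\lambda$ complex and $|\lambda|\le c/x_n$. The Neumann series of the resolvent then converges on the circle. The Riesz projection $\Pi_n$ is holomorphic in $\lambda$ and satisfies $\|\Pi_n-P_n\|\le1/2$. The contour integral also bounds $(K+\lambda V-n)\Pi_n$ by a constant. With $M_n=(P_n\Pi_nP_n)^{-1/2}$, the operators

$$W_n=\Pi_nP_nM_n,\qquad h_n=M_nP_n(K+\lambda V-n)\Pi_nP_nM_n$$

are therefore holomorphic and uniformly bounded. Cauchy's estimate for their Taylor coefficients gives

$$W_n=P_n+\sum_{k\ge1}\lambda^kW_n^{(k)},\qquad h_n=\sum_{k\ge1}\lambda^kh_n^{(k)},\qquad \|W_n^{(k)}\|,\ \|h_n^{(k)}\|\le(Cx_n)^k.\tag{6}$$

Choose $c_0<1/2$ so small that we may take $\lambda=1$, with $Cx_n\le1/2$, whenever $x_n\le c_0$. We will decrease $c_0$ further where needed. For such $n$, the operator $W_n$ maps the range of $P_n$ isometrically onto the spectral subspace of $H$ for the interval $(n-\frac12,n+\frac12)$, and $HW_n=W_n(n+h_n)$. Summing over these $n$, define

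$$Q=\sum P_n,\qquad W=\sum W_n,\qquad H_*=K+\sum h_n,\qquad\text{so that}\quad e^{-itH}W=We^{-itH_*}.\tag{7}$$

The operator $V$ changes $K$ by at most 4. Thus $W_n^{(k)}\phi$ and $W_{n'}^{(k)}\phi$ are orthogonal when $|n-n'|>8k$, and

$$\Big\|\sum_nW_n^{(k)}\phi\Big\|^2\le(8k+1)\sum_n(Cx_n)^{2k}\|P_n\phi\|^2 .$$

Summing over $k$, we obtain for $\phi=Q\phi$

$$\|(W-1)\phi\|\le C\|x_K\phi\|,\qquad \Big\|\Big(W-1-\sum_nW_n^{(1)}\Big)\phi\Big\|\le C\|x_K^2\phi\|.\tag{8}$$

### B. The lowest orders

Write $P=P_n$ and $S=\sum_{j\ne n}P_j/(n-j)$. The standard expansion [12] reads $W_n^{(1)}=SVP$ and

$$h_n^{(1)}=PVP,\qquad h_n^{(2)}=PVSVP,\qquad h_n^{(3)}=PVSVSVP-\tfrac12\{PVP,PVS^2VP\}.\tag{9}$$

The matrix of $V$ is real, so a doublet has the form $h_n=\mu_n+v_n\tau_x+d_n\tau_z$. Since $\sigma_zV\sigma_z=-V$, the entries $\mu_n,d_n$ are even in $V$ and $v_n$ is odd.

Summing over intermediate states in $h_n^{(2)}$ gives

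$$\begin{aligned}m=1:&\quad \mu_n^{(2)}=-\tfrac12g^2-6\kappa^2n,&& d_n^{(2)}=\tfrac12g^2n+\tfrac53\kappa^2(2n^2+1),\\ m=2:&\quad \mu_n^{(2)}=-g^2-\tfrac52\kappa^2(2n-1),&& d_n^{(2)}=\tfrac23g^2(2n-1)+\tfrac14\kappa^2(9n^2-9n+14).\end{aligned}\tag{10}$$

The corrections are $O(x_n^4)$. For the unpaired levels $n<m$, one has $h_n=\mu_n^{(2)}-d_n^{(2)}+O(x_n^4)$.

The half splitting $\rho_n=(v_n^2+d_n^2)^{1/2}$ of a doublet obeys

$$\rho_n^2-r_n^2=D(n)+O(x_n^6),\qquad D(n)=2r_nv_n^{(3)}+\big(d_n^{(2)}\big)^2.$$

Each term of Eq. (9) is a sum over paths whose denominators do not depend on $n$. An off-diagonal amplitude equals $\sqrt{n!/(n-m)!}$ times a polynomial in $n$, so $D$ is a polynomial. It is even in $g$, because conjugation by $(-1)^{b^\dagger b}$ reverses the sign of $g$. Hence

$$D=g^4D_0+g^2\kappa^2D_1+\kappa^4D_2,$$

where $D_j$ has numerical coefficients and degree at most $2+j$. We need only $D_0$ and the leading term of $D_2$.

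*Case $m=1$.* At $\kappa=0$ no path contributes to $PVSVSVP$. The diagonal entries of $PVS^2VP$ are $g^2(n\mp1)/4$, so $v_n^{(3)}=-r_ng^2n/4$. This gives $D_0=-n^2/4$. Since $r_n\propto g$, only $(d_n^{(2)})^2$ contributes to $D_2$, and $D_2=\frac{100}9n^4+\dots$

*Case $m=2$.* Now $r_n\propto|\kappa|$, so $D_0=\frac49(2n-1)^2$. At $g=0$ the only path in $PVSVSVP$ is

$$|\downarrow,n\rangle\to|\uparrow,n\rangle\to|\downarrow,n-2\rangle\to|\uparrow,n-2\rangle .$$

To leading order in $n$, and with the original basis signs, it contributes $(2\kappa n)^2(-\kappa n)/(-4)=(\kappa n)^3$. To the same order, $PVP$ has off-diagonal entry $-\kappa n$, and $PVS^2VP=\frac{17}{16}(\kappa n)^2$. The third-order entry is thus $\frac{33}{16}(\kappa n)^3$, and

$$D_2=\left(\tfrac{81}{16}-\tfrac{33}8\right)n^4+\dots=\tfrac{15}{16}n^4+\dots$$

The terms of $D$ may cancel at one level, but not at all levels. Let $N\ge6$. The fourth difference of $D$ with step $\lfloor(N-2)/4\rfloor$ isolates its quartic coefficient, so $\max_{2\le n\le N}|D(n)|\ge c\kappa^4N^4$. The value at $n=N$ satisfies $|D(N)|\ge cg^4N^2-C\kappa^4N^4$. Together these give, for $x_N\le c_0$,

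$$\max_{m\le n\le N}|\rho_n^2-r_n^2|\asymp x_N^4.\tag{11}$$

### C. Eigenvectors and levels of the ion

In this subsection $\kappa=0$ and $m=1$. Then $H=K+gJ+gA$ and $H_R=K+gJ$, where

$$J=\sigma_+b+\sigma_-b^\dagger,\qquad A=A_++A_-,\qquad A_+=\sigma_+b^\dagger=A_-^\dagger .$$

One has $J^2=K$ and $\sigma_zJ=-J\sigma_z$. The MRWA eigenvectors are $|n,s\rangle=(|\uparrow,n-1\rangle+s|\downarrow,n\rangle)/\sqrt2$, with $s=\pm$.

Since $d_n/v_n=g\sqrt n/2+O(x_n^3)$, the eigenvectors of $h_n$ are $(1+g\sigma_zJ/4)|n,s\rangle+O(x_n^2)$. Also $W_n^{(1)}=g(A_--A_+)P_n/2$. Let $\widetilde W$ send $|n,s\rangle$ and $|\downarrow,0\rangle$ to the corresponding exact eigenvectors of $H$. By Eq. (8), for $\phi=Q\phi$,

$$\|(\widetilde W-1-gY_1)\phi\|\le C\|x_K^2\phi\|,\qquad Y_1=\tfrac12(A_--A_+)+\tfrac14\sigma_zJ=-Y_1^\dagger.\tag{12}$$

For the super-revivals we also need the exact levels $E_{n,s}=n+\epsilon_s(n)$ to be smooth in $n$. We use a continued fraction of the kind introduced by Schweber [13]. Define $\Sigma(\epsilon,\xi,w)=f_1$ by

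$$f_j=\frac{\xi^2(1+jw)}{\epsilon-2\lceil j/2\rceil-f_{j+1}},\qquad |\epsilon|\le\tfrac12,\quad|\xi|\le\tfrac15,\quad|w|\le2 .$$

If $|f_{j+1}|\le1/2$, the denominator has modulus at least $\max\{1,(j+1)/3\}$. Then $|f_j|\le3/10$ and $|\partial f_j/\partial f_{j+1}|\le3/10$. The fraction therefore converges uniformly, and $\Sigma$ is holomorphic.

The doublet $n$ lies in a tridiagonal parity chain of $H$. Put $\xi=sg\sqrt n$ and $w=1/n$. Eliminating the parts of the chain above and below the doublet gives the eigenvalue equation

$$\big[\epsilon-\Sigma(\epsilon,\xi,w)\big]\big[\epsilon+\Sigma(-\epsilon,\xi,-w)\big]=\xi^2.\tag{13}$$

The second fraction terminates at $j=n$, where the chain ends. The first is the limit of finite sections of the chain, whose resolvents converge by the Neumann series.

With $\epsilon=\xi z$, Eq. (13) becomes

$$\Big[z+\xi(1+w)\big(\tfrac12+\tfrac14\xi z\big)\Big]\Big[z-\xi(1-w)\big(\tfrac12-\tfrac14\xi z\big)\Big]=1+O(\xi^3).$$

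At $\xi=0$ the root $z=1$ is simple. The implicit function theorem gives a holomorphic root $z(\xi,w)=1-\xi w/2-\xi^2/8+O(\xi^3)$ for small $\xi$, uniformly in $w$. The two choices of $s$ give the two levels of the doublet. Consequently

$$\epsilon_s(n)=sg\sqrt n-\tfrac12g^2-\tfrac18sg^3n^{3/2}+O(g^4|n|^2).\tag{14}$$

The cubic term is familiar from the Floquet theory of a classical drive [14]. What we need is that Eq. (14) holds, with a holomorphic remainder, on every complex disc $|n-\bar n|\le\bar n/2$ with $\bar n\ge1$ and $g\sqrt{\bar n}$ small.

Equation (13) is invariant under $(\epsilon,w)\to(-\epsilon,-w)$, so $z(-\xi,-w)=z(\xi,w)$. On the same disc this gives

$$\epsilon_+(n)+\epsilon_-(n)=O(g^2).\tag{15}$$

## V. RESULTS AND DISCUSSIONS

### A. The best excitation-conserving approximation

**Result 1.** *For both resonances, all parameters, all states $\psi$ and all times $t$,*

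$$\|(e^{-itH}-e^{-itH_*})\psi\|\le C\|\min\{1,x_K\}\psi\|.\tag{16}$$

*Conversely, for each $N$ there is a time $0<t\le1/(1+x_N)$ at which every operator $B$ commuting with $K$ satisfies*

$$\|(e^{-itH}-B)|\downarrow,N\rangle\|\ge c\min\{1,x_N\}.\tag{17}$$

*Proof.* On the range of $Q$, Eq. (7) gives

$$e^{-itH}-e^{-itH_*}=(W-1)e^{-itH_*}-e^{-itH}(W-1).$$

Apply Eq. (8) and use $[H_*,K]=0$. On the complement, $x_K>c_0$ and the trivial bound 2 suffices. This proves Eq. (16).

Now let $\phi=|\downarrow,N\rangle$. The components of $V\phi$ along $|\uparrow,N+1\rangle$ and $|\uparrow,N+2\rangle$ give $\|(1-P_N)V\phi\|\ge x_N/\sqrt2$. Also $\|(H-N)^2\phi\|\le Cx_N(1+x_N)$. By Taylor's formula,

$$\|(1-P_N)e^{-itH}\phi\|\ge tx_N/\sqrt2-Ct^2x_N(1+x_N).$$

Take $t=c/(1+x_N)$ with $c$ small, and note that $(1-P_N)B\phi=0$. ∎

A model of independent $2\times2$ blocks is thus accurate for all times, provided that the blocks are the right ones. Truncating $h_n$ after order $k$ adds at most $|t|(Cx_N)^{k+1}$ to the error on the range of $Q_N$, for $x_N\le c_0$. MRWA is the truncation at $k=1$.

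### B. The error law

**Result 2.** *Let $N\ge6$, $x=x_N$ and $r=r_N>0$. For all $\eta\ge0$, $|\kappa|<1/4$ and $T\ge1/r$,*

$$\boxed{\ \mathcal E_N(T)\asymp\min\left\{1,\ \frac{x^2}{r}+T\left(\frac{x^4}{r}+\Lambda\right)\right\},\qquad \Lambda=\begin{cases}\kappa^2N,&m=1,\\ \kappa^2N+g^2,&m=2.\end{cases}\ }\tag{18}$$

*Proof.* Since $T\ge1/x$, Eq. (17) gives $\mathcal E_N(T)\ge c\min\{1,x\}$. If $x>c_0$, both sides of Eq. (18) are of order one, because $x^2/r\ge x$.

Assume $x\le c_0$, and let $\mathcal E^*$ be the error (4) with $H_*$ in place of $H$. Equation (16) gives $|\mathcal E_N-\mathcal E^*|\le Cx$. With $\mathcal E_N\ge cx$, this yields $\mathcal E_N\asymp x+\mathcal E^*$.

*Mixing within a doublet.* In block $N$, MRWA conserves $\tau_x$. The propagator of $h_N$ transfers an amplitude $|d_N\sin\rho_Nt|/\rho_N$ between the two eigenvectors of $\tau_x$. Equation (10) gives $d_N\asymp x^2$, and $\rho_N\le r+Cx^2$. Taking $t=\min\{1/r,1/\rho_N\}$, we find

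$$\mathcal E^*\ge c\min\{1,x^2/r\}.\tag{19}$$

This proves Eq. (18) unless $x^2/r$ is small, which we now assume.

For $m\le n\le N$, Eqs. (3) and (5) give $x_n^2/r_n\le Cx^2/r$. Hence $v_n\ge r_n/2$, and a rotation by an angle $O(x^2/r)$ turns $h_n$ into $\mu_n+\rho_n\tau_x$. This replacement changes the propagator by $O(x^2/r)$ at all times. The new blocks commute with those of $H_R$, and their levels differ from the MRWA levels by

$$\mu_n\pm(\rho_n-r_n)\quad(m\le n\le N),\qquad h_n\quad(n<m).$$

Let $\Delta$ be the diameter of this set of shifts. For the commuting pair, the error (4) lies between $\sup_{t\le T}|\sin(t\Delta/2)|$ and $T\Delta/2$. Combining this with Eq. (19), we obtain

$$\mathcal E^*\asymp x^2/r+\min\{1,T\Delta\}.$$

*The level shifts.* It remains to show that $\Delta\asymp x^4/r+\Lambda$. For the upper bound, $|\rho_n-r_n|\le Cx_n^4/r_n\le Cx^4/r$. By Eq. (10), all $\mu_n$ and all unpaired levels lie within $C(\Lambda+x^4)$ of $-g^2/2$.

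For the lower bound, use Eq. (11) and $\rho_n+r_n\le Cr$ to get

$$\Delta\ge2\max_n|\rho_n-r_n|\ge cx^4/r .$$

Equation (10) also gives $\Delta\ge|\mu_N-\mu_2|\ge c\kappa^2N-Cx^4$. For $m=2$ it further gives $\Delta\ge|h_0-h_1|\ge\frac43g^2-Cx^4$. The terms $Cx^4$ are absorbed by the first lower bound, since $r\le1$. ∎

Because Eq. (18) is two-sided, it yields validity conditions that are both necessary and sufficient. Over one Rabi period, $T=\pi/r$, we have $\Lambda\le Cx^2$, and the law reduces to

$$\mathcal E_N\asymp\begin{cases}\min\{1,\ \eta\sqrt N+\kappa^2N^{3/2}/\eta\},&m=1,\\[2pt] \min\{1,\ |\kappa|N+\eta^2/|\kappa|\},&m=2.\end{cases}\tag{20}$$

The first line shows that with unequal traps the single-phonon MRWA also fails when $\eta$ is too small.

The second line corrects the claim of Ref. [2] that the double-phonon model places no restriction on $\eta$. The discarded single-phonon term detunes the doublet by an amount of order $g^2n$. The coupling $|\kappa|n$ grows at the same rate, so one needs $\eta^2\ll|\kappa|$ at every phonon number. Even the best choice of $\kappa$ leaves an error of order at least $\min\{1,\eta\sqrt N\}$.

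Up to the double-phonon revival time $T=\pi/|\kappa|$, Eq. (18) shows that MRWA is accurate if and only if

$$\eta^2\sqrt N\ll|\kappa|\ll N^{-3/2}.\tag{21}$$

### C. The ion and the resonant Rabi model

For $\kappa=0$ and $m=1$, Eq. (18) becomes

$$\mathcal E_N(T)\asymp\min\{1,\ \eta\sqrt N+T\eta^3N^{3/2}\}.\tag{22}$$

This holds for all $T\ge1$. The range $1\le T\le1/r$ follows from Eq. (17) and monotonicity in $T$. The resulting conditions are compared below with those implied by Ref. [4].

| Time scale | $T$ | Sufficient by Ref. [4] | Necessary and sufficient |
|---|---|---|---|
| Rabi period | $N^{-1/2}/\eta$ | $\eta N^{1/2}\ll1$ | $\eta N^{1/2}\ll1$ |
| Collapse | $1/\eta$ | $\eta N\ll1$ | $\eta N^{3/4}\ll1$ |
| Revival | $N^{1/2}/\eta$ | $\eta N^{3/2}\ll1$ | $\eta N\ll1$ |
| Super-revival | $N^{3/2}/\eta$ | $\eta N^{5/2}\ll1$ | $\eta N^{3/2}\ll1$ |

The upper bound also has a version with explicit constants.

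**Result 3.** *Let $\kappa=0$, $m=1$ and $y=g(K+3)^{1/2}$. For every $g\ge0$, every $t$ and every $\psi$ in the domain of $K^2$,*

$$\big\|\big(e^{-itH}-e^{ig^2t/2}e^{-itH_R}\big)\psi\big\|\le\tfrac32\|y\psi\|+\tfrac34\|y^2\psi\|+|t|\left(\tfrac54\|y^3\psi\|+\tfrac1{16}\|y^4\psi\|\right).\tag{23}$$

*Proof.* Put $H'=H_R-g^2/2$ and $Y=gY_1+g^2Y_2$, with $Y_1$ from Eq. (12) and

$$Y_2=\tfrac18\left[(2P_\uparrow-P_\downarrow)b^2+(2P_\downarrow-P_\uparrow)b^{\dagger2}\right].$$

Direct multiplication gives $[K,Y_1]=-A$ and

$$\begin{aligned}[J,Y_1]&=\tfrac12\sigma_z(b^2+b^{\dagger2})-\tfrac12\sigma_zK,\\ AY_1&=\tfrac12(\sigma_zK-1)+\tfrac14(P_\downarrow b^2-P_\uparrow b^{\dagger2}).\end{aligned}$$

Hence $[K,Y_2]+[J,Y_1]+AY_1+\frac12=0$. The first two orders in $g$ therefore cancel in

$$L:=H(1+Y)-(1+Y)H'=g^3\left[\sigma_x(b+b^\dagger)Y_2-Y_2J+\tfrac12Y_1\right]+\tfrac12g^4Y_2 .$$

Any product of $j\le3$ ladder operators, applied to $\phi$, has norm at most $\|(K+3)^{j/2}\phi\|$. Estimating each spin component, we get

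$$\|Y\phi\|\le\tfrac34\|y\phi\|+\tfrac38\|y^2\phi\|,\qquad \|L\phi\|\le\left(\tfrac34+\tfrac38+\tfrac18\right)\|y^3\phi\|+\tfrac1{16}\|y^4\phi\|.$$

For $\psi$ with finitely many Fock components, integrate

$$\partial_t\big[e^{itH}(1+Y)e^{-itH'}\psi\big]=ie^{itH}Le^{-itH'}\psi$$

and use $[H',y]=0$. The two boundary terms containing $Y$ and the integral give Eq. (23). The general case follows by density. ∎

This is an integration by parts in the spirit of Ref. [4]. The gain comes from the term $\sigma_zJ/4$ in $Y_1$. At resonance, the Bloch-Siegert term $g^2\sigma_zK/2$ anticommutes with $J$. To leading order it tilts the dressed states without shifting their energies, so its effect does not accumulate.

### D. Phonon number and super-revivals

We keep $\kappa=0$, $m=1$ and take the initial state $|e\rangle|\alpha\rangle$ used in Refs. [1,2]. Up to a phase, it transforms into

$$\psi=\tfrac1{\sqrt2}(|\uparrow\rangle+|\downarrow\rangle)|\gamma\rangle,\qquad \gamma=-i\alpha-g=\sqrt{\bar n}\,e^{i\theta},$$

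where $|\gamma\rangle$ is a coherent state of $b$. In this subsection $x=g\sqrt{\bar n}$. For large $|\alpha|$, real $\alpha$ corresponds to $\cos\theta\approx0$.

Let $\Delta n(t)$ be the change of the laboratory phonon number $\langle a^\dagger a\rangle$, and let $\Delta n_R(t)$ be the MRWA prediction after transforming back. Since $Ua^\dagger aU^\dagger=H-P_\uparrow+g^2$, conservation of $H$ and of $H_R$ gives the exact relations

$$\Delta n=-\tfrac12\langle\sigma_z\rangle_t,\qquad \Delta n_R=-\tfrac12\langle\sigma_z\rangle^R_t+g\langle A\rangle^R_t-g\,{\rm Re}\,\gamma.\tag{24}$$

We define the nutation as the spectral line of $\Delta n$ at twice the trap frequency. Fix a Schwartz function $F$ whose Fourier transform equals 1 on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. The complex amplitude of the line is

$$Z(t)=\int F(u)\,\Delta n(t+u/x)\,e^{2i(t+u/x)}\,du,$$

and $Z_R$ is defined in the same way from $\Delta n_R$. With the Poisson weights $p_n$ of mean $\bar n$, let

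$$\Gamma_s(t)=\sum_{|n-\bar n|\le\bar n/4}p_ne^{-it\omega_s(n)},\qquad \omega_s(n)=\epsilon_s(n+2)-\epsilon_s(n).$$

The sum $\Gamma^R_s$ is defined likewise, with $sg\sqrt n$ in place of $\epsilon_s(n)$.

**Result 4.** *Let $x\to0$ and $\bar n\to\infty$, at any relative rate, with $\theta$ fixed.*

*(a) The infinite-time averages are*

$$\overline{\Delta n}=-\tfrac18\eta\,{\rm Im}\,\alpha+O(x^2+e^{-\bar n}),\qquad \overline{\Delta n_R}=-\tfrac12\eta\,{\rm Im}\,\alpha+O(x^2+e^{-\bar n}).\tag{25}$$

*(b) Uniformly in $t$,*

$$Z=\frac x8e^{2i\theta}\sum_s(s+\cos\theta)\Gamma_s+o(x),\qquad Z_R=\frac x4e^{2i\theta}\sum_s(s+\cos\theta)\Gamma^R_s+o(x).\tag{26}$$

*In particular, $Z=Z_R/2+o(x)$ for $t=o(\bar n/x^3)$. This range includes the ordinary revival time.*

*(c) There is a time*

$$T_{\rm sr}=\frac{4\pi\bar n^{3/2}}g\left[1-\tfrac38x^2+O(x^3+1/\bar n)\right]\tag{27}$$

*such that, for each fixed integer $k\ge0$ and uniformly in $|\tau|\le\pi\sqrt{\bar n}$,*

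$$\left|\Gamma_s\!\left(T_{\rm sr}\Big[k+\frac\tau{2\pi\sqrt{\bar n}}\Big]\right)\right|=(1+9\pi^2k^2)^{-1/4}\exp\left[-\frac{\tau^2}{2(1+9\pi^2k^2)}\right]+o(1).\tag{28}$$

*The same holds for $\Gamma_s^R$, with the terms in $x$ omitted from the bracket in Eq. (27).*

*(d) At $t=8u/x^3$ with $u$ fixed, the fidelity between the exact and MRWA states tends to $1-\sin^2\theta\,\sin^2u$.*

*Proof.* Let $H_d$ have the MRWA eigenvectors and the exact eigenvalues on the range of $Q$. The Poisson moments give $\|x_K^j\psi\|=O(x^j)$ for each $j$. Moreover $\|(1-Q)\phi\|\le C\|x_K^2\phi\|$ for any $\phi$. Hence $\phi=Q(1-gY_1)\psi$ satisfies $\widetilde W\phi=\psi+O(x^2)$. By Eq. (12), uniformly in $t$,

$$e^{-itH}\psi=(1+gY_1)\phi_t+O(x^2),\qquad \phi_t=e^{-itH_d}\phi.\tag{29}$$

Now use $[\sigma_z,Y_1]=J/2-A$, together with $[J,H_d]=0$ and $\langle\psi|J|\psi\rangle={\rm Re}\,\gamma$. Equation (24) becomes

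$$\Delta n=-\tfrac12\langle\phi_t|\sigma_z|\phi_t\rangle+\tfrac12g\langle A\rangle^d_t-\tfrac14g\,{\rm Re}\,\gamma+O(x^2),\tag{30}$$

where $\langle\cdot\rangle_t^d$ is taken in the state $e^{-itH_d}Q\psi$. In $\Delta n_R$ we may likewise replace $\psi$ by $Q\psi$, at a cost $O(x^2)$.

(a) Since $\sigma_z|n,s\rangle=|n,-s\rangle$, the $\sigma_z$ terms in Eqs. (24) and (30) contain only nonzero frequencies of modulus below 1. The exception is a constant $O(x^2+e^{-\bar n})$ from $|\downarrow,0\rangle$. The $A$ terms contain only frequencies of modulus between 1 and 3. Averaging and using ${\rm Re}\,\gamma={\rm Im}\,\alpha-g$ proves Eq. (25).

(b) Up to $O(x^2)$, only $A_-$ contributes to $Z$ and $Z_R$. Its matrix elements are $\langle n,s|A_-|n+2,s'\rangle=\frac s2\sqrt{n+1}$. Levels with $|n-\bar n|>\bar n/4$ contribute $O(xe^{-c\bar n})$. For the other levels, Eq. (14) shows that the filter removes the terms with $s'\ne s$ and passes those with $s'=s$.

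The amplitudes of $\psi$ are

$$c_{n,s}=\tfrac12\sqrt{p_n}\,e^{in\theta}\big(e^{-i\theta}\sqrt{n/\bar n}+s\big).$$

It follows that

$$g\,\tfrac s2\sqrt{n+1}\;c_{n,s}^*c_{n+2,s}=\tfrac14x\,p_n\left[e^{2i\theta}(s+\cos\theta)+O\!\left(\frac{1+|n-\bar n|}{\bar n}\right)\right].$$

Summing over $n$ gives Eq. (26), with the factor $1/2$ coming from Eq. (30). Cauchy's estimate applied to Eq. (14) gives $\omega_s-\omega_s^R=O(x^3/\bar n)$, which proves the last statement of (b).

(c) Cauchy's estimate also gives

$$\omega_s'(\bar n)=-\frac{sx}{2\bar n^2}\left[1+\tfrac38x^2+O(x^3+1/\bar n)\right],\qquad \omega_s''(\bar n)=\frac{3sx}{4\bar n^3}[1+o(1)],$$

and $\omega_s'''=O(x/\bar n^4)$ throughout the range of summation. Define $T_{\rm sr}=2\pi/|\omega_+'(\bar n)|$. By Eq. (15), using $\omega_-'$ instead would change it by a relative amount $O(x/\bar n)$. This shifts $\tau$ only by $o(1)$.

Write $n=\bar n+\sqrt{\bar n}\,\zeta$. For bounded $\tau$ and $\zeta$, modulo $2\pi$ and an $n$-independent constant,

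$$t\omega_s(n)=-s\tau\zeta+\tfrac32\pi ks\,\zeta^2+o(1).$$

The Poisson distribution of $\zeta$ tends to the standard Gaussian. The Gaussian integral then gives Eq. (28) for bounded $\tau$.

For large $|\tau|$, separate the linear phase and sum by parts. The geometric partial sums are $O(\sqrt{\bar n}/|\tau|)$. The remaining factor, which is $p_n$ times the nonlinear phase factor, has total variation $O((1+k)/\sqrt{\bar n})$. Thus $|\Gamma_s|\le C(1+k)/|\tau|$, and the convergence is uniform. The argument for $\Gamma_s^R$ is the same.

(d) By Eq. (29), the overlap of the two states is $\sum|c_{n,s}|^2e^{-it[\epsilon_s(n)-sg\sqrt n]}+o(1)$. The two branches have limiting weights $(1+s\cos\theta)/2$. By Eq. (14), they acquire the phases $e^{isu}$ apart from a common factor. The squared modulus therefore tends to $|\cos u+i\cos\theta\sin u|^2$. ∎

Part (a) accounts for the phase sensitivity reported in Ref. [2]. To leading order, MRWA gives four times the true mean change of the phonon number. The discrepancy is proportional to the initial momentum and vanishes for real $\alpha$.

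Part (b) explains why MRWA acts in opposite directions in a trap and in a cavity. The cavity observable $\sigma_z$ acquires its nutation only from the dressing, which the approximation omits. The laboratory phonon number instead contains the term $gA$ from the start. The dressing cancels half of that term, and MRWA misses the cancellation. The factor of two persists however small $\eta$ is.

Part (c) shows that the super-revivals of Ref. [1] are not an artifact of MRWA. For small $x$ they occur in the exact dynamics with the same envelope and half the height. Their relative width is of order $\bar n^{-1/2}$, so MRWA locates them correctly if and only if $\eta\bar n^{3/4}\ll1$. The example in Ref. [2] where they were missing has $x\approx1.2$, outside this regime.

Part (d) shows that ordinary coherent states lose fidelity on the time scale set by Eq. (22). The exception is $\sin\theta=0$, where essentially one dressed branch is populated, as in the semiclassical states of Gea-Banacloche [15].

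## VI. CONCLUSION

We have obtained matching upper and lower bounds for the error of MRWA at both motional resonances, for equal and unequal traps. They turn the numerical warning of Ref. [2] into necessary and sufficient conditions, and show that the double-phonon regime is restricted by the Lamb-Dicke parameter too. For the resonant Rabi model they replace the growth rate $g^2N$ of Ref. [4] by the optimal rate $g^3N^{3/2}$. For an ion in a large coherent state, we have also derived the leading errors in the mean phonon number and its nutation, and the exact limiting shape of the super-revivals.

All statements assume zero laser detuning and exact resonance $\Omega=m\nu$. The absolute constants in Results 1 and 2 have not been evaluated. Result 4 is asymptotic and does not cover $\eta\sqrt{\bar n}$ of order one.
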